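\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\begin{document}

\title{Condensate fluctuations of a trapped, interacting Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The limiting distribution of the condensate number is derived for $N$ harmonically trapped bosons with a smooth, long-range pair repulsion of order $N^{-2/3}$ level spacings. It is Gaussian below the transition, with variance proportional to $N$, and a truncated Gaussian in the critical window. The variance depends on the interaction at leading order and is given for both the canonical and the microcanonical ensemble. Repulsion can either raise or lower the canonical variance. These statements, and the convergence of all moments, are proved from the $N$-body Hamiltonian.
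\end{abstract}
\maketitle

\section{Introduction}

How far a Bose condensate strays from its mean size depends on what is held fixed. Consider $N$ non-interacting particles at temperature $T$ in an isotropic harmonic trap with level spacing $\eps$. Politzer~\cite{politzer} argued that the excited states keep their grand canonical statistics while the condensate takes up the balance. Below the transition its variance is then
\begin{equation}
\Delta N_0^2=\zeta(2)\,(T/\eps)^3 . \label{ideal}
\end{equation}
He also estimated that repulsion starts to compete with the constraint of fixed $N$ when the energy of a condensed pair reaches $N^{-2/3}\eps$. This paper finds what replaces eq.~(\ref{ideal}) at that strength, for smooth potentials whose range is comparable to the size of the thermal cloud.

The ideal gas is by now well understood. Chatterjee and Diaconis~\cite{cd} proved the canonical limit laws, and Deuchert and Li~\cite{dl} the large deviations. Fixing the energy does matter, contrary to the expectation in ref.~\cite{politzer}: it replaces $\zeta(2)$ by $\zeta(2)-3\zeta(3)^2/4\zeta(4)$~\cite{navez}. Saddle-point methods carry the ideal-gas results through the critical region, where a truncated Gaussian appears~\cite{critical}. The fluctuations have also been measured~\cite{expt}.

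Much less is settled once the particles interact~\cite{review}. For contact forces there are predictions based on Bogoliubov theory, perturbation theory and the Hartree--Fock approximation~\cite{approx}. The closest theorems are of two kinds. Deuchert, Nam and Napi\'orkowski~\cite{dnn}, and Deuchert, Napi\'orkowski and Ruba~\cite{dnr}, obtained interaction-dependent limit laws for the condensed and excited populations. Their mean-field gas is homogeneous and grand canonical, so the constraint responsible for eq.~(\ref{ideal}) is absent. Deuchert and Seiringer~\cite{ds} treated the trapped model used here, at fixed $N$. They proved condensation and found the condensate fraction, with errors in the particle number much larger than $\sqrt N$. To my knowledge, no limit law for the condensate number has been proved for a trapped gas with pair forces at temperatures comparable to $T_c$, with either $T$ or the energy fixed.

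The obstacles are described first (sec.~II). An exact rewriting of the fixed-$N$ problem (sec.~III) leads to formulae for the distribution in both ensembles (sec.~IV), which are then proved (sec.~V) and discussed (sec.~VI). The one-particle estimates are collected in Appendix~A. Appendix~B shows that two natural definitions of the condensate give the same variance.

\section{Potential Issues}

The interaction considered here is not a small perturbation. Its total energy is of order $NT$, and it reshapes the thermal cloud. A typical condensate fluctuation, however, costs a free energy of only about $T$. The interaction must therefore be controlled to better than one part in $N$.

In addition, the condensate number does not commute with the Hamiltonian. The energy eigenstates are no longer labeled by occupation numbers, so the ideal-gas reduction to independent geometric variables is not directly available.

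Fixing the energy brings a further difficulty. The number of states grows by a factor $e$ whenever the energy rises by $T$. A microcanonical shell is thus dominated by a slice of width about $T$, whose canonical probability is of order $N^{-1/2}$. An approximation to the Gibbs state whose error merely tends to zero says nothing about such a slice. For this reason the microcanonical problem is solved first, and the canonical one follows by integration.

\section{Fixed-$N$ Statistics}

Set the mass, the trap frequency and Boltzmann's constant to one, and choose $\hbar=\eps=N^{-1/3}$. The transition temperature and the radius of the cloud are then of order one. The Hamiltonian, acting on symmetric functions, is
\begin{equation}
H=\sum_{j=1}^N\tfrac12(p_j^2+x_j^2)+\frac1N\sum_{j<l}v(x_j-x_l),\qquad p=-i\eps\nabla .
\end{equation}
The pair energy is $v(0)/N=v(0)N^{-2/3}\eps$. Throughout, $v\ge0$ is a fixed integrable function on $\mathbb R^3$ with
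\begin{equation}
v(x)=\int\cos(q\cdot x)\,\hat v(q)\,d^3q,\qquad \hat v\ge0,\qquad
\int(1+|q|^4)\hat v<\infty,\qquad \kappa\equiv\sup_x\|\nabla\nabla v\|<1. \label{assume}
\end{equation}
An example is $v_0e^{-x^2/2r_0^2}$ with $0\le v_0<r_0^2$. The last condition keeps the mean-field potential convex. Below, $\beta=1/T$, and $C,c$ are positive constants independent of $N$.

The reference point is grand canonical Hartree theory. Under these assumptions the Hartree free energy has a unique minimizer $\gamma$ of trace $N$~\cite{ds}, and it solves
\begin{equation}
\gamma=\frac1{e^{\beta h}-1},\qquad h=\tfrac12(p^2+x^2)+v*\rho_N-\mu,\qquad N\rho_N(x)=\gamma(x,x).
\end{equation}
By uniqueness, $\rho_N$ is even. The Hartree energy is
\[
E_H=\tfrac12\tr(p^2+x^2)\gamma+\tfrac N2\int\rho_N\,v*\rho_N .
\]
Let $\varphi_j$ and $0<\xi_0<\xi_1\le\dots$ be the eigenfunctions and eigenvalues of $h$. Write $d_j=\xi_j-\xi_0$, $N_j=(e^{\beta\xi_j}-1)^{-1}$ and $f_{jl}=\langle\varphi_j,f\varphi_l\rangle$. The operator $n_j=a_j^\dagger a_j$ counts the particles in $\varphi_j$, and $n_0$ is the condensate number.

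The large-$N$ limit of Hartree theory involves the kernel
\begin{align}
w(x,y)&=v(x-y)-v(x)-v(y)+v(0)\nonumber\\
&=\int\big[(\cos q\cdot x-1)(\cos q\cdot y-1)+\sin q\cdot x\,\sin q\cdot y\big]\hat v(q)\,d^3q. \label{w}
\end{align}
This is the interaction between two displacements, each taking a particle from the condensate at the origin into the cloud. The limiting equations are
\begin{gather}
\xi(x,p)=\tfrac12p^2+V(x)+\alpha,\qquad b=\frac1{e^{\beta\xi}-1},\qquad \rho_e(x)=\int b\,\frac{d^3p}{(2\pi)^3},\nonumber\\
V(x)=\tfrac12x^2+v(x)-v(0)+\int w(x,y)\rho_e(y)\,d^3y,\label{sc}\\
g=1-\int\rho_e\ge0,\qquad\alpha\ge0,\qquad\alpha g=0.\nonumber
\end{gather}
Here $g$ is the condensate fraction. With $d\Omega=d^3x\,d^3p/(2\pi)^3$, define the bilinear form
\begin{equation}
(f,f')=\int f f'\,b(1+b)\,d\Omega . \label{form}
\end{equation}

\begin{lemma}\label{one}
Equations (\ref{sc}) have exactly one solution for each $T>0$. At temperatures $T_N\to T$, one has $N_0/N\to g$, $\xi_0\to\alpha$ and, for $j\ge1$ and each $r\ge0$,
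\begin{gather}
c\eps j^{1/3}\le d_j\le C\eps j^{1/3},\qquad 1+N_j\le C/\eps,\qquad
\sum_{j\ge1}(1+d_j)^rN_j(1+N_j)\le C_rN,\label{bounds}\\
\|x\varphi_0\|^2+\|p\varphi_0\|^2\le C\eps,\qquad \|p\varphi_j\|^2\le Cd_j .\label{kin}
\end{gather}
If $f(x)$ is real, bounded and continuous, and $U$ is continuous on $(0,\infty)$ with $|U(z)|\le Cz^{-2}e^{-cz}$, then
\begin{equation}
\frac1N\sum_{j\ge1}f_{jj}U(\xi_j)\to\int fU(\xi)\,d\Omega,\qquad
\frac1N\sum_{j,l\ge1}|f_{jl}|^2N_j(1+N_l)\to(f,f). \label{weyl}
\end{equation}
The function $U$ may depend on $N$ if it converges locally uniformly under a common bound of this form.
\end{lemma}

The convergence of Hartree theory to eqs.~(\ref{sc}) is due to ref.~\cite{ds}. The version needed here is proved in Appendix~A.

Now write $v(x-y)=\int f(x)f(y)\,\nu(df)$, where $f$ runs over the functions $\cos q\cdot x$ and $\sin q\cdot x$, each with weight $\hat v(q)d^3q$. Define
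\begin{gather}
X(f)=\frac1{\sqrt N}\Big[\sum_{j=1}^Nf(x_j)-N\!\int\! f\rho_N\Big],\qquad W=\frac12\int X(f)^2\,\nu(df),\\
Y=\frac1{\sqrt N}\sum_{j\ge1}(n_j-N_j)=\frac{N_0-n_0}{\sqrt N},\qquad K=\sum_{j\ge1}d_j(n_j-N_j).
\end{gather}
Since $\sum_{j\ge0}(n_j-N_j)=0$, the operator $K$ equals $\sum_jh(x_j,p_j)-\tr h\gamma$. Expanding the square in $W$ gives the identity
\begin{equation}
H=E_H-\tfrac12v(0)+K+W,\qquad 0\le W\le2Nv(0). \label{split}
\end{equation}

As in the ideal gas~\cite{politzer,navez,cd}, label the occupation states $|n\rangle$ by $n_1,n_2,\dots$ alone. They span a Fock space of excitations. The $N$-particle states, called physical below, are those with $Y_n\le\eta_N\equiv N_0/\sqrt N$. Let $\omega$ be the state on this Fock space in which the $n_j$ are independent and geometric with means $N_j$. Its probabilities are
\begin{equation}
P_n=\frac{e^{-\beta K_n-\lambda_NY_n}}{D\sqrt N},\qquad \lambda_N=\sqrt N\ln(1+1/N_0), \label{P}
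\end{equation}
which defines the normalization $D$. On physical states $\lambda_NY_n\le1$.

The idea is that $Y$, $K/\sqrt N$ and the $X(f)$ become commuting Gaussian variables. The weight $e^{-\beta W}$ then only changes their covariance. This mechanism is familiar for classical mean-field systems~\cite{bb}. The work lies in establishing it for a condensed quantum gas at fixed energy.

\section{Fluctuation Formulae}

Let $\mathcal W$ be the operator $(\mathcal Wf)(x)=(w(x,\cdot),f)$ on the real Hilbert space defined by eq.~(\ref{form}). By eq.~(\ref{w}) it is positive and of trace class. Set
\begin{gather}
\mathcal C(f,f')=\big(f,(1+\beta\mathcal W)^{-1}f'\big),\nonumber\\
\sigma_{\rm can}^2=\mathcal C(1,1),\qquad
\sigma_{\rm mic}^2=\mathcal C(1,1)-\frac{\mathcal C(1,\xi)^2}{\mathcal C(\xi,\xi)} . \label{sigma}
\end{gather}
Both variances are positive, because $1$ and $\xi$ are linearly independent. Their difference has the form of the usual relation between ensembles~\cite{lpv}.

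\begin{theorem}
Let $N\to\infty$ with $T_N\to T\in(0,\infty)$, and suppose that the Hartree condensate number at $T_N$ satisfies $N_0/\sqrt N\to\eta\in(0,\infty]$. Consider either
\begin{itemize}
\item[(i)] the canonical state $e^{-H/T_N}/\Tr e^{-H/T_N}$, with $\sigma=\sigma_{\rm can}$; or
\item[(ii)] the uniform mixture of the eigenstates of $H$ with energy in $(E-\Delta_N,E]$, where $E=E_H+o(\sqrt N)$ and $\liminf\Delta_N>0$, with $\sigma=\sigma_{\rm mic}$.
\end{itemize}
If $\eta=\infty$, then $(n_0-N_0)/\sqrt N$ converges in law to a centered Gaussian of variance $\sigma^2$. If $\eta<\infty$, then $n_0/\sqrt N$ converges to the law with density proportional to
\begin{equation}
\exp\Big[-\frac{(z-\eta)^2}{2\sigma^2}-\frac z\eta\Big],\qquad z\ge0. \label{window}
\end{equation}
In both cases all moments converge.
\end{theorem}

Every temperature with $g>0$ has $\eta=\infty$. Throughout the condensed phase, therefore,
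\begin{equation}
\langle n_0\rangle=N_0+o(\sqrt N),\qquad \Delta N_0^2=\sigma^2N+o(N). \label{main}
\end{equation}
Since $|V-x^2/2|\le\kappa x^2/2$, one has $g>0$ if $\zeta(3)T^3<(1-\kappa)^{3/2}$, and $\alpha>0$ if $\zeta(3)T^3>(1+\kappa)^{3/2}$. At fixed $N$ the Hartree solution is continuous in $T$, by uniqueness and compactness. Each finite $\eta$ is thus reached between these two temperatures, and any limit point of such $T_N$ has $g=\alpha=0$. This is the critical window. In case (ii), $T_N$ is only a label for the energy.

For $v=0$ one has $(1,1)=\zeta(2)T^3$, $(1,\xi)=3\zeta(3)T^4$ and $(\xi,\xi)=12\zeta(4)T^5$. As $N=\eps^{-3}$, eq.~(\ref{main}) then reduces to eq.~(\ref{ideal}) and to the microcanonical value of ref.~\cite{navez}.

The first correction is explicit. Fix $T<T_0\equiv\zeta(3)^{-1/3}$, replace $v$ by $sv$, and put
\[
S_r(q)=\sum_{l\ge1}l^{-r}\big(1-e^{-Tq^2/2l}\big).
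\]
Equations (\ref{sc}) give $V-x^2/2=-s\int\hat v\hat\rho\,(1-\cos q\cdot x)\,d^3q$, where $\hat\rho(q)=g+\int\rho_e\cos q\cdot x$ tends to $1-T^3S_3$ as $s\to0$. The bound $|V-x^2/2|\le s\kappa x^2/2$ permits differentiating $(1,1)$ under the integral. Expanding $b$ in powers of $e^{-\beta\xi}$ and doing the Gaussian integrals yields
\begin{equation}
\sigma_{\rm can}^2=\zeta(2)T^3+sT^2\int\hat v(q)\big[(1-T^3S_3)S_1-T^3S_2^2\big]d^3q+o(s). \label{first}
\end{equation}
The positive term is the change in $(1,1)$: repulsion flattens the trap. The negative term is $-\beta(1,\mathcal W1)$: repulsion resists changes of density.

Either term can dominate. The bracket is $\zeta(2)Tq^2/2+O(q^4)$, so a wide Gaussian potential increases the variance. At $T=T_0$ the bracket is bounded and tends to $-\zeta(2)^2/\zeta(3)$ as $q\to\infty$. By continuity, a narrow Gaussian potential decreases the variance for $T$ slightly below $T_0$.

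\section{Evaluation of the Microcanonical and Canonical Ensembles}

This section proves the theorem. Its hypotheses imply $\alpha=0$ and $\lambda_N\to1/\eta$. In finite-$N$ expressions $\beta$ means $1/T_N$, and $N$ is large. Traces run over physical states. It suffices to show that every subsequence has a further subsequence with the stated limit.

The vectors $x^a\varphi_0$, $a=1,2,3$, are orthogonal to $\varphi_0$ by parity. The matrices $g\langle x^a\varphi_0,(2\gamma+1)x^{a'}\varphi_0\rangle$ are therefore bounded by Lemma~\ref{one}, and may be assumed to converge. Let $\mathsf D$ be a centered Gaussian vector with the limit as its covariance. Let $\mathsf G$ be an independent centered Gaussian field with covariance (\ref{form}). The limiting variables will be
\begin{gather*}
\mathsf Y=\mathsf G(1),\qquad\mathsf K=\mathsf G(\xi),\qquad
\mathsf X(f)=\mathsf G\big(f-f(0)\big)+\mathsf D\cdot\nabla f(0),\\
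\mathsf W=\tfrac12\int\mathsf X(f)^2\nu(df).
\end{gather*}
Write $\mathsf p$ for the probability density of $\mathsf K$.

\subsection{The reference gas at fixed energy}

Following a standard method for local limit theorems~\cite{breiman}, fix $\chi(k)=(\sin^2k+\sin^2\pi k)/k^2$. This function is strictly positive and integrable, and its Fourier transform has compact support.

\begin{lemma}\label{local}
(a) One has $\omega(e^{|Y|}+K^2/N)\le C$, and $\sqrt N\,\omega(e^{|Y|}\one\{|K-u|\le1\})\le C$ for all real $u$.

(b) Let $u_N/\sqrt N\to u$, and define
\begin{align}
m_N&=\sqrt N\sum_{n\ \rm physical}P_n\,\delta_{K_n-u_N}(dk)\,\delta_{Y_n}(dy)\,\langle n|\one\{W\in dz\}|n\rangle,\label{mN}\\
m&=dk\;\mathsf p(u)\operatorname{Prob}(\mathsf Y\in dy,\ \mathsf Y\le\eta,\ \mathsf W\in dz\mid\mathsf K=u).\nonumber
\end{align}
Then $\chi(k)m_N\to\chi(k)m$ weakly.
\end{lemma}

\begin{proof}
\emph{Step 1: complex weights.} For fixed real $t$ and any real $s$, put $\delta_j=(t+isd_j)/\sqrt N$. Then
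\[
\omega\big(e^{tY+isK/\sqrt N}\,\cdot\,\big)=\phi(t,s)\,\omega'(\cdot),
\]
where $\omega'$ is the normalized free Bose functional with complex occupations $N_j'=(e^{\beta\xi_j-\delta_j}-1)^{-1}$. Wick's theorem holds for $\omega'$ by analyticity. Since $|t|/\sqrt N\ll\eps$, eq.~(\ref{bounds}) gives $|N_j'|\le2N_j$ for all $s$. The same holds with $\delta_j$ multiplied by any number in $[0,1]$, so Taylor's formula gives
\begin{equation}
\begin{gathered}
|N_j'-N_j|\le4N_j(1+N_j)|\delta_j|,\\
|N_j'-N_j-N_j(1+N_j)\delta_j|\le CN_j(1+N_j)^2|\delta_j|^2 .
\end{gathered}\label{taylor}
\end{equation}
Likewise $\ln\phi=\frac12\sum N_j(1+N_j)\delta_j^2$ up to an error $C\sum N_j(1+N_j)^2|\delta_j|^3$, which is $O(\eps^{1/2})$ at fixed $s$. By eq.~(\ref{weyl}), $\phi\to\mathbb E\,e^{t\mathsf Y+is\mathsf K}$.

For $0<z<1$, the logarithmic series shows that $(1-z)/|1-ze^{i\theta}|\le e^{-z(1-\cos\theta)}$. Also, $N^{-1}\sum_{j\ge1}e^{-\beta\xi_j}(1-\cos\theta d_j)/\theta^2$ is equicontinuous in $\theta$ and has a strictly positive limit, by Lemma~\ref{one}. Hence, for any fixed $\theta_0$,
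\begin{equation}
|\phi(t,s)|\le Ce^{-cs^2}\qquad\text{for }|s|\le\theta_0\sqrt N. \label{decay}
\end{equation}

\emph{Step 2: Wick expansion.} Let $f$ be real, and bounded together with its first two derivatives. Let $Q$ project onto $\varphi_0^\perp$, and put $F=Q(f-f_{00})Q$ and $\psi=Qf\varphi_0$. Eliminating the condensate mode, as in ref.~\cite{lnss}, gives
\begin{gather}
X(f)=A+\Theta\,a(\psi)+a^\dagger(\psi)\,\Theta,\label{X}\\
A=\frac1{\sqrt N}\Big[\sum_{j,l\ge1}F_{jl}a_j^\dagger a_l-\sum_{j\ge1}F_{jj}N_j\Big],\qquad
\Theta=\Big(\frac{N_0}N-\frac Y{\sqrt N}\Big)_+^{1/2}.\nonumber
\end{gather}
This formula extends $X(f)$ to a self-adjoint operator on the whole excitation space that preserves the physical subspace.

By eq.~(\ref{kin}), $f_{00}\to f(0)$ and $\|\psi\|^2\le C\eps$. For $f_2=f-x\cdot\nabla f(0)$, the gap $d_1\ge c\eps$ gives
\begin{equation}
\|\psi-x\cdot\nabla f(0)\varphi_0\|^2\le\frac{\langle f_2\varphi_0,(h-\xi_0)f_2\varphi_0\rangle}{d_1}
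=\frac{\eps^2}{2d_1}\int|\nabla f_2|^2\varphi_0^2\le C\eps^2. \label{dipole}
\end{equation}

Apply Wick's theorem to a product $M$ of factors $A$, $a(\psi)$ and $a^\dagger(\psi)$. Each line carries $\gamma'$ or $1+\gamma'$, where $\gamma'={\rm diag}(N_j')_{j\ge1}$. By eq.~(\ref{bounds}), $\|\gamma'\|\le C/\eps$ and $\tr|\gamma'|+\tr|\gamma'|^2\le CN$. With $\tilde f=f-f(0)$, the connected diagrams are as follows. The bounds hold for all $s$, and the limits at fixed $s$.
\begin{itemize}
\item A single $A$ gives $N^{-1/2}\sum F_{jj}(N_j'-N_j)$. By eqs.~(\ref{taylor}) and (\ref{weyl}), this is bounded by $C(1+|s|)$ and tends to $(\tilde f,t+is\xi)$.
\item A ring of $r\ge2$ factors $A$ has at least one line $\gamma'$. Expanding the other lines bounds it by $CN^{1-r/2}\eps^{2-r}=C\eps^{(r-2)/2}$. For $r=2$ it equals $N^{-1}\sum|F_{jl}|^2N_j'(1+N_l')$. This tends to $(\tilde f,\tilde f)$, because $|N_j'-N_j|\le C\eps^{1/2}(1+d_j)N_j$ at fixed $s$.
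\item A chain joining $a(\psi)$ to $a^\dagger(\psi)$ through $r\ge0$ factors $A$ is bounded by $C\|\psi\|^2\eps^{-r-1}N^{-r/2}\le C\eps^{r/2}$. For $r=0$ the two orderings add up to $\langle\psi,(2\gamma'+1)\psi\rangle$. Multiplied by $g$, this tends to the variance of $\mathsf D\cdot\nabla f(0)$, by eqs.~(\ref{taylor}) and (\ref{dipole}).
\end{itemize}
Thus $|\omega'(M)|\le C(1+|s|)^r$ for a product of $r$ factors, and only a mean and a variance survive in the limit. For $\bar X=A+\sqrt g\,[a(\psi)+a^\dagger(\psi)]$ it follows that
\[
\phi(t,s)\,\omega'(\bar X^r)\to\mathbb E\big[e^{t\mathsf Y+is\mathsf K}\mathsf X(f)^r\big].
\]

\emph{Step 3: Fourier inversion.} Write $\chi_\tau(k)=\chi(k)e^{i\tau k}=\int\hat\chi_\tau(\theta)e^{i\theta k}d\theta$. Then
\begin{equation}
\sqrt N\,\omega\big(\chi_\tau(K-u_N)e^{tY}M\big)=\int\hat\chi_\tau(s/\sqrt N)\,e^{-isu_N/\sqrt N}\phi(t,s)\,\omega'(M)\,ds. \label{inv}
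\end{equation}
By eq.~(\ref{decay}) this is bounded uniformly in $u_N$. Taking $M=1$, $\tau=0$ and $t=\pm1$ proves the second bound in (a). The first follows from Step~1 and eq.~(\ref{bounds}).

To pass from $\bar X$ to $X(f)$, move each $\Theta$ in $X(f)^r$ to the left, which shifts its argument $Y$ by at most $r/\sqrt N$. Then $X(f)^r-\bar X^r$ is a finite sum of terms $e_M(Y)M$, with $|e_M(Y)|\le o(1)(1+|Y|)^r$. Their contributions vanish by the Cauchy--Schwarz inequality, since eq.~(\ref{inv}) bounds the weighted averages of both $M^\dagger M$ and any exponential of $Y$. Dominated convergence in eq.~(\ref{inv}) now gives
\begin{equation}
\sqrt N\,\omega\big(\chi_\tau(K-u_N)e^{tY}X(f)^r\big)\to
\Big(\int\chi_\tau\Big)\mathsf p(u)\,\mathbb E\big[e^{t\mathsf Y}\mathsf X(f)^r\mid\mathsf K=u\big]. \label{mom}
\end{equation}
All the upper bounds used depend on $f$ only through $\|f\|_*=\sup|f|+\sup|\nabla f|$. By homogeneity, the left side is bounded by $C_r\|f\|_*^r$.

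\emph{Step 4: from $X$ to $W$.} Since $K$ and $Y$ are diagonal in $|n\rangle$, the left side of eq.~(\ref{mom}) is the integral of $e^{i\tau k+ty}x^r$ against a finite positive measure. These integrals determine the limit measure, which is Gaussian in $(y,x)$. The measures therefore converge weakly. The limit has no atom in $y$, so the factor $\one\{Y\le\eta_N\}$ may be inserted in eq.~(\ref{mom}), with $\one\{\mathsf Y\le\eta\}$ on the right.

On physical states the $X(f)$ commute, so polarization gives the convergence of their mixed moments. Let $W^\Lambda$ be the part of $W$ with $|q|\le\Lambda$. Integrating the mixed moments over $\nu$ gives eq.~(\ref{mom}), restricted to physical states, with $W^\Lambda$ in place of $X(f)$. Its limit is a quadratic expression in Gaussian variables and has a finite exponential moment, so these moments again determine the law. Finally, the weighted mean of $W-W^\Lambda\ge0$ is at most $C\int_{|q|>\Lambda}(1+q^2)\hat v$, uniformly in $N$ and also in the limit. Letting $\Lambda\to\infty$ proves (b).
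\end{proof}

\subsection{Adding the interaction}

The next step shows that $K$ and $W$ add as though they commuted. For $0<R\le\infty$ put $W_R=R\tanh(W/R)$, with $W_\infty=W$, and define $\mathsf W_R$ in the same way.

\begin{lemma}\label{add}
Lemma~\ref{local}(b) remains true if $W$ in eq.~(\ref{mN}) is replaced by the operator $K+W_R-K_n$, and $\mathsf W$ by $\mathsf W_R$.
\end{lemma}

\begin{proof}
Let $G$ be smooth with compact support. Since $K$ is $-\eps^2\nabla^2/2$ plus a potential on $\mathbb R^{3N}$,
\[
[K,G(W)]=G'(W)\!\int\! X[K,X]\,d\nu-\frac{\eps^2}2\Big(G'(W)\!\int\!|\nabla X|^2d\nu+G''(W)|\nabla W|^2\Big).
\]
Here $|\nabla X|^2\le q^2$, and hence $|\nabla W|^2\le CW$. Applying the Cauchy--Schwarz inequality in $\nu$ at each configuration, and using that $W|G'(W)|^2$ is bounded, gives
\begin{equation}
\|[K,G(W)]|n\rangle\|^2\le C\eps^4+C\int\|[K,X(f)]|n\rangle\|^2\,\nu(df). \label{comm}
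\end{equation}
The integrand equals $N^{-1}\sum_{j\ne l}(\xi_j-\xi_l)^2|f_{jl}|^2n_l(n_j+1)$. From $[h,f]=-i\eps\nabla f\cdot p-\eps^2\nabla^2f/2$ and eq.~(\ref{kin}),
\[
J_l\equiv\sum_j(\xi_j-\xi_l)^2|f_{jl}|^2=\|[h,f]\varphi_l\|^2\le C\eps^2(d_l+\eps)(1+|q|^4).
\]
Sum the integrand over physical $n$ with weights $P_n$. Since $2N_jN_l\le N_j^2+N_l^2$, the terms with $j,l\ge1$ contribute at most $N^{-1}\sum_{l\ge1}N_l(1+N_l)J_l$. Since $n_0\le N$, the terms with an index zero contribute at most $CJ_0/\eps$. Both are bounded by $C\eps^2(1+|q|^4)$, so
\begin{equation}
\sqrt N\sum_{n\ \rm physical}P_n\|[K,G(W)]|n\rangle\|^2\le C\sqrt N\eps^2=C\eps^{1/2}. \label{small}
\end{equation}
The commutator is thus small enough to absorb the factor $\sqrt N$ that comes from fixing the energy.

Take a smooth, compactly supported cutoff $0\le\vartheta\le1$, and set $G_t=e^{itW_R}\vartheta(W)$. The $t$ derivative of $e^{-it(K+W_R-K_n)}G_t|n\rangle$ has norm $\|[K,G_t]|n\rangle\|$. Therefore
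\[
\big\|\big(e^{it(K+W_R-K_n)}-e^{itW_R}\big)|n\rangle\big\|\le2\|(1-\vartheta(W))|n\rangle\|+\int_{|s|\le|t|}\|[K,G_s]|n\rangle\|\,ds .
\]
Sum this with the weights $\sqrt NP_n\chi(K_n-u_N)$, whose total is bounded. The last term tends to zero by eq.~(\ref{small}). The preceding term is made arbitrarily small by widening $\vartheta$, by Lemma~\ref{local}(b). The Fourier transforms of the measures built from $K+W_R-K_n$ and from $W_R$ therefore have the same limit.
\end{proof}

\subsection{Counting states}

Let $\Pi_R=\one\{K+W_R\le u\}$. For $\Phi\ge0$ define
\begin{align*}
\mathcal N_R(\Phi,u)&=D^{-1}e^{-\beta u}\Tr[\Pi_R\Phi(Y)],\\
I_R(\Phi,u)&=T\,\mathsf p(u)\,\mathbb E\big[\Phi(\mathsf Y)\,e^{\mathsf Y/\eta-\beta\mathsf W_R}\one\{\mathsf Y\le\eta\}\mid\mathsf K=u\big].
\end{align*}
Use eq.~(\ref{P}) and sum Lemma~\ref{local}(a) over unit intervals of $K$. This gives, for all $u$,
\begin{equation}
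B(u)\equiv D^{-1}e^{-\beta u}\Tr\big[(u+1-K)_+e^{|Y|}\big]\le C,\qquad \int B(u)\frac{du}{\sqrt N}\le C, \label{B}
\end{equation}
where the second bound uses $\omega(e^{|Y|})\le C$. Since $W_R\ge0$, the min--max principle yields $\Tr\Pi_R\le\Tr\one\{K\le u\}$, and so $\mathcal N_R(1,u)\le C$.

\begin{lemma}\label{count}
If $\Phi\ge0$ is bounded and continuous and $u_N/\sqrt N\to u$, then $\mathcal N_\infty(\Phi,u_N)\to I_\infty(\Phi,u)$.
\end{lemma}

\begin{proof}
By eq.~(\ref{P}), $\mathcal N_R(\Phi,u_N)$ is the integral of
\[
e^{\beta k+\lambda_Ny}\,\Phi(y)\,\one\{k+z\le0\}
\]
against the measure of Lemma~\ref{add}. On $|k|\le L$ this function is bounded, and its discontinuities have limiting measure zero. That part of the integral therefore converges. As $L\to\infty$ its limit increases to $I_R(\Phi,u)$, because $\int_{-\infty}^{-z}e^{\beta k}dk=Te^{-\beta z}$. Hence $\liminf\mathcal N_R\ge I_R$ for every $R\le\infty$.

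The region $k<-L$ contributes at most $Ce^{-\beta L}$, by Lemma~\ref{local}(a). For finite $R$, a normalized eigenvector $\Psi$ of $K+W_R$ with eigenvalue $u'\le u_N$ obeys $\|(K-u')\Psi\|\le R$. Its weight in $K>u_N+L$ is at most $R^2/L^2$, so the region $k>L$ contributes at most $CR^2/L^2$. Thus $\mathcal N_R\to I_R$ for finite $R$.

Since $W\ge W_R$, the min--max principle now gives
\[
\limsup\mathcal N_\infty(1,u_N)\le\inf_RI_R(1,u)=I_\infty(1,u).
\]
Combining this with the lower bounds for $\Phi$ and for $\sup\Phi-\Phi$ proves the lemma.
\end{proof}

Convergence of moments requires a tail estimate as well.

\begin{lemma}\label{tail}
Let $\mathcal T(L,u)=\mathcal N_\infty(\one\{|y|\ge L\},u)$. Then $\mathcal T(L,u)\le Ce^{-cL}$ for all $u$, and $\int\mathcal T(L,u)\,du/\sqrt N\le Ce^{-cL}$.
\end{lemma}

\begin{proof}
The argument localizes in the number of excited particles (compare ref.~\cite{lnss}). For $L\ge1$, let $S=S(Y)$ vanish for $|Y|\le L$, equal one for $|Y|\ge L+\ell$, and be linear in between. Put $\Pi=\Pi_\infty$ and $H'=K+W-u$. Since $0\le S\Pi S\le S^2$ and $W\ge0$,
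\[
\Tr S\Pi S\le\Tr\big[S^2(u+1-K)_+\big]+\Tr[\Pi SH'S].
\]
Now $2SH'S=S^2H'+H'S^2-[S,[S,W]]$, and $\Tr[\Pi H'S^2]\le0$. The last trace above is therefore at most $\frac12|\Tr\Pi[S,[S,W]]|$.

As a two-body operator, $W$ is a sum of five parts that change $n_0$ by $0,\pm1,\pm2$. Each part is a Fourier coefficient of $e^{i\theta n_0}We^{-i\theta n_0}$, so its norm is at most $2Nv(0)$. The double commutator multiplies each by a function of $Y$ bounded by $4/(N\ell^2)$. It thus has norm at most $C/\ell^2$, and it acts only within $|Y|\ge L-1$. Consequently
\[
\mathcal T(L+\ell,u)\le e^{-L}B(u)+C\ell^{-2}\,\mathcal T(L-1,u),\qquad \mathcal T(0,u)\le B(u).
\]
Fix $\ell$ so that $C\ell^{-2}\le\frac12$ and iterate. This gives $\mathcal T(L,u)\le Ce^{-cL}B(u)$, and eq.~(\ref{B}) completes the proof.
\end{proof}

\subsection{The two ensembles}

For the microcanonical ensemble put $u_N=E-E_H+v(0)/2=o(\sqrt N)$. Pass to a subsequence with $\Delta_N\to\Delta\in(0,\infty]$. By eq.~(\ref{split}), Lemma~\ref{count} and the bound $\mathcal N_\infty(1,u)\le C$,
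\begin{equation}
D^{-1}e^{-\beta u_N}\Tr\big[\one\{E-\Delta_N<H\le E\}\Phi(Y)\big]\to(1-e^{-\beta\Delta})\,I_\infty(\Phi,0). \label{mic}
\end{equation}
In particular, the shell is not empty.

For the canonical ensemble, use $\Tr[e^{-\beta(K+W)}\Phi(Y)]=\beta D\int\mathcal N_\infty(\Phi,u)\,du$. The min--max bound reads
\[
\mathcal N_\infty(1,u)\le e\sqrt N\,\omega\big(e^{\beta(K-u)}\one\{K\le u\}\big).
\]
Together with $\omega(K^2)\le CN$, it shows that $|u|>L\sqrt N$ contributes at most $C\sqrt N/L^2$ to the integral. Bounded convergence on the remaining range gives
\begin{equation}
\frac{\Tr[e^{-\beta(K+W)}\Phi(Y)]}{D\sqrt N}\to\mathbb E\big[\Phi(\mathsf Y)\,e^{\mathsf Y/\eta-\beta\mathsf W}\one\{\mathsf Y\le\eta\}\big]. \label{can}
\end{equation}
By Lemma~\ref{tail}, eqs.~(\ref{mic}) and (\ref{can}) extend to polynomials $\Phi$.

It remains to do the Gaussian integrals. Since $V$ is even, the variables $\mathsf X(\sin q\cdot x)$ are independent of $\mathsf Y$, $\mathsf K$ and the $\mathsf X(\cos q\cdot x)$. Their share of $e^{-\beta\mathsf W}$ cancels on normalization, and all dependence on $\mathsf D$ cancels with it.

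Let $e_r$ be an orthonormal eigenbasis of $\mathcal W$ on the functions even in $x$, with eigenvalues $w_r$. The cosine part of $\mathsf W$ is $\frac12\sum_rw_r\mathsf G(e_r)^2$. Its Boltzmann weight changes the variance of each independent variable $\mathsf G(e_r)$ from $1$ to $(1+\beta w_r)^{-1}$. So $(\mathsf Y,\mathsf K)$ remains centered Gaussian, with covariance $\mathcal C$. The variance of $\mathsf Y$ is then $\sigma^2_{\rm can}$, and its variance given $\mathsf K=0$ is $\sigma^2_{\rm mic}$.

In both ensembles the limiting density of $Y$ is therefore proportional to
\[
e^{y/\eta-y^2/2\sigma^2}\,\one\{y\le\eta\}.
\]
Substituting $n_0=N_0-\sqrt N\,Y$ proves the theorem.\hfill$\square$

\section{Discussion and Conclusions}

The picture behind eq.~(\ref{ideal}), in which the condensate absorbs the fluctuations of the thermal cloud, survives an interaction with extensive energy. What changes is the cloud. It sits in the self-consistent potential $V$, and its density fluctuations are screened by $(1+\beta\mathcal W)^{-1}$. Neither effect has been expanded in the coupling in eq.~(\ref{sigma}). The same constants $\sigma_{\rm can}$ and $\sigma_{\rm mic}$ govern the critical window.

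For these potentials, the scale $N^{-2/3}\eps$ proposed in ref.~\cite{politzer} is indeed one at which interactions alter the leading term. The pair energy $v(0)/N$ does not by itself determine the outcome, however. At fixed $N$ only differences of $v$ enter, and eq.~(\ref{first}) shows that the net effect can have either sign.

The theorem has definite limits. It gives no rate of convergence and does not cover temperatures above the critical window. It also does not apply to contact forces, for which Bogoliubov theory predicts a variance growing faster than $N$~\cite{approx}. Smoothness of $v$ is used both to keep $W$ of order one and to make it nearly commute with $K$.

\section*{Appendix A: One-particle estimates}

This appendix proves Lemma~\ref{one}. Put $V_N=x^2/2+v*\rho_N-v*\rho_N(0)$. This function is even, vanishes at the origin, and has Hessian between $1-\kappa$ and $1+\kappa$. By min--max, the eigenvalues $l_j$ of $p^2/2+V_N$ lie between those of oscillators with frequencies $\sqrt{1\mp\kappa}$. In particular $l_0\le C\eps$ and $l_j=l_0+d_j$.

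A potential with Hessian at least $\omega_0^2$ has spectral gap at least $\eps\omega_0$. This follows from the log-concavity of the ground state and the variance inequality of Brascamp and Lieb (ref.~\cite{bl}, Theorems 6.1 and 4.1). Hence $d_1\ge\eps\sqrt{1-\kappa}$. With the oscillator comparison, this gives the bounds on $d_j$ and eq.~(\ref{kin}).

The rest of eq.~(\ref{bounds}) follows from $N_j(1+N_j)\le[4\sinh^2(\beta d_j/2)]^{-1}$, by comparing sums with integrals. The same comparison shows that
\begin{equation}
\frac1N\sum_{j\ge1,\ \xi_j\notin[\delta,1/\delta]}\xi_j^{-2}e^{-c\xi_j}\to0\quad\text{as }\delta\to0,\text{ uniformly in }N. \label{ui}
\end{equation}
Also $N\le N_0+CNe^{-\beta\xi_0}$, so $\xi_0$ is bounded. The functions $v*\rho_N$ are uniformly bounded and Lipschitz. Along a subsequence, then, $\xi_0$ tends to some $\alpha\ge0$ and $V_N$ tends locally uniformly to some $V$.

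For $s\ge0$, $t>0$ and bounded continuous $f,f'$, the Feynman--Kac formula reads
\[
\frac1N\tr\big(fe^{-sh}f'e^{-th}\big)=\frac{e^{-(s+t)(\xi_0-l_0)}}{[2\pi(s+t)]^{3/2}}
\int d^3x\;\mathbb E\Big[f(x)f'(x+\eps\mathsf B_s)\,e^{-\int_0^{s+t}V_N(x+\eps\mathsf B_\tau)d\tau}\Big],
\]
where $\mathsf B$ is a Brownian bridge of duration $s+t$. By Jensen's inequality the last exponential is at most $e^{-c|x+\eps\bar{\mathsf B}|^2}$, with $\bar{\mathsf B}$ the time average of the bridge. After a shift of $x$, dominated convergence gives the limit $\int ff'e^{-(s+t)\xi}d\Omega$.

The continuity theorem for Laplace transforms now applies to the positive measures $N^{-1}\sum f_{jj}\delta_{\xi_j}$, for $f\ge0$, and $N^{-1}\sum|f_{jl}|^2\delta_{(\xi_j,\xi_l)}$. They converge vaguely to the images of $f\,d\Omega$ under $\xi$ and of $f^2d\Omega$ under $(\xi,\xi)$. Equation (\ref{ui}) removes the restriction to compactly supported test functions and proves the first limit in eq.~(\ref{weyl}).

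For the second limit, split $N_j(1+N_l)$ into two terms. The term $N_jN_l$ is handled by vague convergence, with its tails controlled by eq.~(\ref{ui}), the Cauchy--Schwarz inequality and $\sum_l|f_{jl}|^2\le\sup f^2$. The term $N_j$ sums to $\sum_{j\ge1}N_j(f^2)_{jj}+O(1/\eps)$, to which the first limit applies.

It follows that $N_0/N\to g=1-\int\rho_e$ and that $\rho_N\to g\,\delta^3(x)+\rho_e$ weakly. If $\alpha>0$, then $N_0$ is bounded and $g=0$. So the limit solves eqs.~(\ref{sc}). For any two solutions,
\[
\int(\rho_e-\rho_e')(V+\alpha-V'-\alpha')=\iint(\rho_e-\rho_e')\,w\,(\rho_e-\rho_e')+\alpha g'+\alpha'g\ge0.
\]
The integrand on the left is negative wherever $V+\alpha\ne V'+\alpha'$. Since $V(0)=V'(0)=0$, the solutions coincide, and the whole sequence converges.

\section*{Appendix B: The choice of condensate orbital}

One may instead define the condensate by the leading eigenvector $\varphi$ of the one-particle density matrix $\gamma_\Gamma$ of the exact state $\Gamma$. If $g>0$, eq.~(\ref{main}) holds for this choice too, in both ensembles.

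By eq.~(\ref{P}), the relative entropy of $\Gamma$ with respect to $\omega$ is
\[
\mathcal S(\Gamma\|\omega)=-\mathcal S(\Gamma)+\ln(D\sqrt N)+\langle\beta K+\lambda_NY\rangle_\Gamma .
\]
Equations (\ref{mic}) and (\ref{can}) with $\Phi=1$, together with $W\ge0$, give $\mathcal S(\Gamma)\ge\ln(cD)+\beta\langle K\rangle_\Gamma$. Thus $\mathcal S(\Gamma\|\omega)\le C\ln N$.

For a unit vector $\psi\perp\varphi_0$, the occupation $n_\psi$ is geometric under $\omega$, with mean at most $C/\eps$. For small $c$, the Gibbs variational principle and the Golden--Thompson inequality give
\[
c\eps\langle n_\psi\rangle_\Gamma\le\mathcal S(\Gamma\|\omega)+\ln\omega(e^{c\eps n_\psi})\le C\ln N .
\]
Hence $\|Q\gamma_\Gamma Q\|\le M_N\equiv CN^{1/3}\ln N$. Positivity of $\gamma_\Gamma$ then gives $\|Q\gamma_\Gamma\varphi_0\|^2\le NM_N$.

Write $\varphi=\sqrt{1-\delta^2}\,\varphi_0+\delta\psi$ with $\psi\perp\varphi_0$. Its eigenvalue is at least $\langle n_0\rangle\ge cN$, so projecting the eigenvalue equation with $Q$ yields $\delta^2\le CM_N/N$. Finally,
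\[
n_\varphi-n_0=\delta^2(n_\psi-n_0)+\delta\sqrt{1-\delta^2}\,\big[a_0^\dagger a(\psi)+a^\dagger(\psi)a_0\big].
\]
The root-mean-square value of this operator in $\Gamma$ is at most $\delta^2N+2\delta\sqrt{N(M_N+1)}\le CM_N=o(\sqrt N)$. The mean and the standard deviation of the condensate number therefore change by only $o(\sqrt N)$.

\end{document}
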